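\documentclass[leqno]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\lw}{\operatorname{lw}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Curve gonalities and lattice widths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Castryck and Cools bounded the gonality of a curve in the
two-dimensional torus in terms of the lattice width of its Newton polygon, and
conjectured that the bound is sharp for generic curves. This was later confirmed
using Serrano's extension theorem and a detailed analysis of lattice polygons,
partly by computer. We give a short proof of both the bound and its sharpness.
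One application of Riemann-Roch shows that a pencil of smaller degree can only
come from one of two triangles, and these account for the known exceptions.
We also give a direct proof of the formula for the lattice width of the
interior polygon.
\end{abstract}

\section{Introduction}

A good deal of the geometry of a curve is visible in the exponents of its
equation. The oldest instance, going back to H.\ Baker and Khovanski\u{\i}, is
that a sufficiently general curve has as many handles as its Newton polygon has
interior lattice points. In \cite{CC12}, Castryck and Cools took up the same
question for the \emph{gonality}, i.e.\ the least degree of a non-constant
rational map to $\mathbb{P}^1$. Here the relevant quantity is the width of the
polygon.

Let us fix the notation, which mostly follows \cite{CC12}. A \emph{lattice
polygon} is the convex hull of finitely many points of $\mathbb{Z}^2$. We write
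$\Delta \cong \Delta'$ if two such polygons differ by an element of
$\text{GL}_2(\mathbb{Z})$ followed by a lattice translation. The \emph{lattice
width} of a non-empty convex polygon $P$ is
\[ \lw(P) = \min_\ell \Big( \max_P \ell - \min_P \ell \Big), \]
where $\ell$ runs over the non-zero linear forms with integer coefficients, and
we put $\lw(\emptyset) = -1$. Two triangles will play a special role:
\[ \Sigma = \Conv\{(0,0),(1,0),(0,1)\}, \qquad
   \Upsilon = \Conv\{(-1,-1),(1,0),(0,1)\}. \]
For a two-dimensional lattice polygon $\Delta$, define
\[ \gamma(\Delta) = \begin{cases}
   \lw(\Delta) - 1 & \text{if $\Delta \cong d\Sigma$ with $d \geq 2$, or
                      $\Delta \cong 2\Upsilon$,} \\
   \lw(\Delta)     & \text{otherwise.} \end{cases} \]

Throughout, $f \in \mathbb{C}[x^{\pm 1},y^{\pm 1}]$ is an irreducible Laurent
polynomial whose Newton polygon $\Delta$ is two-dimensional, and $U(f)$ is its
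zero locus in $\mathbb{T}^2 = (\mathbb{C}^*)^2$. The main theorem of
\cite{CC12}, Theorem~3 in that paper, is the following.

\begin{theorem}[Castryck--Cools, 2012] \label{upper}
The gonality of $U(f)$ does not exceed $\gamma(\Delta)$.
\end{theorem}

Most of \cite{CC12} is spent on special cases of its Conjecture~1, which
predicts equality for a Zariski dense set of $f$. For a face $\tau$ of $\Delta$,
let $f_\tau$ be the sum of the terms of $f$ with exponent in $\tau$. One calls
$f$ \emph{non-degenerate} if for no face $\tau$, including $\Delta$ itself, do
$f_\tau$ and its two partial derivatives have a common zero in $\mathbb{T}^2$.
By Bertini's theorem, a general Laurent polynomial supported on $\Delta$ is
irreducible and non-degenerate. So the conjecture is contained in:

\begin{theorem}[Kawaguchi, 2016; Castryck--Cools, 2017] \label{sharp}
If $f$ is non-degenerate, then the gonality of $U(f)$ equals $\gamma(\Delta)$.
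\end{theorem}

The answer is often expressed in terms of the convex hull $\Delta^{(1)}$ of the
interior lattice points of $\Delta$. The translation is provided by
\cite[Theorem~4]{CC12}, found independently in \cite{LS}.

\begin{theorem}[Castryck--Cools, 2012; Lubbes--Schicho, 2011] \label{width}
For a two-dimensional lattice polygon $\Delta$ one has
\[ \lw(\Delta) - \lw(\Delta^{(1)}) = \begin{cases}
   3 & \text{if $\Delta \cong d\Sigma$ with $d \geq 2$,} \\
   2 & \text{otherwise.} \end{cases} \]
\end{theorem}

Thus $\gamma(\Delta) = \lw(\Delta^{(1)}) + 2$ unless $\Delta \cong 2\Upsilon$.
Our purpose is to prove these three theorems in full, using only textbook facts
on surfaces, toric varieties and mixed areas.

The original proof of Theorem~\ref{upper} is already brief. Its only
non-elementary step is the case $2\Upsilon$, which relies on Baker's genus bound
and the Brill-Noether existence theorem; we replace these by an explicit pencil.
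The larger savings are in the other two theorems.

Theorem~\ref{sharp} was proved by Kawaguchi \cite{Kawaguchi} for curves that are
not isomorphic to smooth plane curves, and in general in \cite{CC17}. That proof
bounds the area of $\Delta$ from below, obtains an auxiliary divisor on a toric
surface from a theorem of Serrano \cite{Serrano}, and then estimates its
intersection numbers in a case analysis, which in \cite{CC17} includes a
computer enumeration of polygons. We keep this outline. In place of Serrano's
theorem we use a nilpotent endomorphism of a rank two bundle, which yields a
lattice polygon $Q$ such that $2Q$ fits inside $\Delta$. In place of the case
analysis we observe that $Q$ cannot contain a sum of two lattice segments. This
leaves only $\Sigma$ and $\Upsilon$, and a single chain of inequalities deals
with both. Polygons of small width need no separate treatment. We note that
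\cite{CC17,Kawaguchi} also describe the gonality pencils and compute the
Clifford index. We do not recover those results, nor do we address the
statements on metric graphs in \cite{CC12}.

The bundle, and the idea of counting its endomorphisms by Riemann-Roch, are due
to Lazarsfeld \cite{Lazarsfeld}. The passage from an endomorphism to a divisor
follows Donagi and Morrison \cite{DM}, and is close to Reider's method
\cite{Reider}. These techniques were applied to rational surfaces with effective
anticanonical class by Knutsen \cite{Knutsen} and Lelli-Chiesa \cite{LC}, and
more recently in \cite{GK}. The two facts on polygons that we need are due to
Fejes T\'oth and Makai \cite{FTM} and to Soprunov and Soprunova \cite{SS}; we
prove both.

As for Theorem~\ref{width}, the proofs in \cite{CC12} and \cite{LS} both start
by confining the polygon to a cone, and so does ours. They go on to use the
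classification of polygons with few interior lattice points, together with an
exhaustive check of small cases or an induction over iterated interior polygons.
We need none of this.

Sections~\ref{secupper} and~\ref{secwidth} prove Theorems~\ref{upper}
and~\ref{width}. Section~\ref{secmixed} contains the two facts on polygons,
Section~\ref{secpencil} constructs $Q$, and Section~\ref{seclower} deduces
Theorem~\ref{sharp}. The proof of Theorem~\ref{sharp} does not use
Theorem~\ref{width}.

\section{The upper bound} \label{secupper}

The lattice width is monotone under inclusion and homogeneous under dilation.
We have $\lw(\Sigma) = 1$. Also $\lw(\Upsilon) = 2$, since $\Upsilon$ lies in the
strip $|y| \leq 1$ and has an interior lattice point. Hence $\lw(d\Sigma) = d$
and $\lw(2\Upsilon) = 4$.\\

\noindent \textsc{Proof of Theorem~\ref{upper}.} We may replace $\Delta$ by an
equivalent polygon, by changing coordinates on $\mathbb{T}^2$ and multiplying
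$f$ by a monomial. So we can assume that $f$ is a polynomial of degree
$\lw(\Delta)$ in $y$, and then the function $x$ has degree $\lw(\Delta)$ on
$U(f)$. If $\Delta = d\Sigma$ with $d \geq 2$, then $U(f)$ is a plane curve of
degree $d$, and projection from one of its points has degree at most $d-1$.

Let $\Delta = 2\Upsilon$. Each of its ten lattice points is a sum of two lattice
points of $\Upsilon$, so $f = q(1,x,y,x^{-1}y^{-1})$ for a quadratic form $q$.
This form is irreducible, for otherwise $f$ would be a product of two Laurent
polynomials supported on $\Upsilon$, and neither could be a monomial. The map
$(x,y) \mapsto (1:x:y:x^{-1}y^{-1})$ identifies $\mathbb{T}^2$ with an open part
of the cubic surface $X_1X_2X_3 = X_0^3$, on which $U(f)$ is cut out by the
quadric $q = 0$. An irreducible quadric surface has a ruling, i.e.\ a rational
map to $\mathbb{P}^1$ whose fibers are lines. If one of these lines contains
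four points of $U(f)$, then it lies on the cubic, and $U(f)$ is rational.
Otherwise the ruling has degree at most $3$ on $U(f)$.
\hfill $\blacksquare$

\section{The width of the interior polygon} \label{secwidth}

\begin{lemma} \label{simplex}
A lattice polygon $P \subset d\Sigma$ with $\lw(P) \geq d$ equals $d\Sigma$.
\end{lemma}

\noindent \textsc{Proof.} If $P$ misses a vertex of $d\Sigma$, then it lies in
a strip of width $d-1$ along the opposite side. \hfill $\blacksquare$\\

A \emph{lattice line} is a line through two lattice points. We call it a
\emph{gap} of $\Delta$ if it meets the interior of $\Delta$ but contains no
interior lattice point. Suppose that $y=0$ is a gap. After a horizontal lattice
translation, the chord that it cuts out of $\Delta$ lies between $(0,0)$ and
$(1,0)$. If $(a,-b)$ and $(x,y)$ are points of $\Delta$ with $b > 0$ and
$y \geq 0$, then the segment joining them meets this chord, which says that
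\begin{equation} \label{chord}
  0 \leq bx + ay \leq b + y.
\end{equation}
We remain free to apply a shear $(x,y) \mapsto (x+ny,y)$ with
$n \in \mathbb{Z}$, since it fixes the chord.

\begin{lemma} \label{gap}
If $y = 0$ is a gap of $\Delta$, then after a horizontal lattice translation and
a shear, all interior lattice points with $y > 0$ satisfy $1 \leq x \leq y$. In
particular, a lattice line adjacent to a gap contains at most one interior
lattice point.
\end{lemma}

\noindent \textsc{Proof.} Take a vertex $(a,-b)$ with $b \geq 1$, and shear so
that $-b < a \leq 0$. By (\ref{chord}), the points of $\Delta$ with $y \geq 0$
satisfy $0 \leq x \leq y+1$. For interior points with $y>0$, both inequalities
are strict. \hfill $\blacksquare$\\

\noindent \textsc{Proof of Theorem~\ref{width}.} Write $w = \lw(\Delta)$ and
$v = \lw(\Delta^{(1)})$. Removing the two boundary lines from a narrowest strip
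around $\Delta$ shows that $w \geq v+2$. The interior polygon of $d\Sigma$ is
empty for $d=2$ and a translate of $(d-3)\Sigma$ for $d \geq 3$, so in these
cases $w = v+3$. It remains to assume that $w \geq v+3$, so that $w \geq 2$,
and to show that $\Delta \cong w\Sigma$. By Lemma~\ref{simplex}, it is enough to
enclose $\Delta$ in a copy of $d\Sigma$ with $d \leq w$.

\emph{Suppose that $\Delta$ has at least two interior lattice points.} Place
$\Delta^{(1)}$ in the strip $1 \leq y \leq v+1$. As $\Delta$ does not fit in
$0 \leq y \leq v+2$, we may assume, after a reflection, that it has points with
$y<0$. Then $y=0$ is a gap, and Lemma~\ref{gap} puts $\Delta^{(1)}$ inside the
triangle
\[ T = \{\, 1 \leq x \leq y \leq v+1 \,\} \cong v\Sigma. \]
By Lemma~\ref{simplex} we have $\Delta^{(1)} = T$, so each side of $T$ carries
at least two interior lattice points of $\Delta$. By Lemma~\ref{gap}, the
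adjacent lines $x=0$, $x=y+1$ and $y=v+2$ are not gaps. They contain no interior
lattice points either, so they miss the interior of $\Delta$. Hence $\Delta$
lies in the triangle that they bound, which is a copy of $(v+3)\Sigma$.

\emph{Suppose that $\Delta$ has at most one interior lattice point.} If it has
one, then $w \geq 3$. Place $\Delta$ in the strip $-1 \leq y \leq w-1$. At least
one of the lines $y=0$ and $y=w-2$ is then a gap, and we may assume that $y=0$
is. Normalize the chord as above, and shear so that the lowest face of $\Delta$
runs from $(0,-1)$ to $(e,-1)$, with $e \geq 0$. Applying (\ref{chord}) to these
two points, we find that the vertices with $y \geq 0$ satisfy
\[ 0 \leq x \leq 1 + (1-e)y. \]
So do the vertices with $y=-1$, and therefore all of $\Delta$. If $e=0$, this
encloses $\Delta$ in a copy of $w\Sigma$. The case $e=1$ contradicts $w \geq 2$.
If $e \geq 2$, a highest vertex gives $(e-1)(w-1) \leq 1$. Then $e=w=2$, and
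$\Delta$ lies in $\{x \geq 0,\ y \geq -1,\ x+y \leq 1\} \cong 2\Sigma$.
\hfill $\blacksquare$

\section{Mixed areas} \label{secmixed}

The \emph{mixed area} of two convex polygons, of any dimension, is
\[ P \cdot P' = \Area(P+P') - \Area(P) - \Area(P'). \]
It is translation invariant, monotone under inclusion, and linear in each
argument for Minkowski sums and non-negative dilations. We recall two ways of
evaluating it; see \cite[Section~5.1]{Schneider}.
\begin{itemize}
  \item If $I$ is a segment with direction vector $u$, then $I \cdot P$ is the
  length of the range of $\det(u,\cdot)$ on $P$. In particular
  $I \cdot P \geq \lw(P)$ if $I$ is a \emph{lattice segment}, i.e.\ if its
  endpoints are distinct lattice points.
  \item If $T$ is a triangle, then $T \cdot P$ depends only on the three
  supporting lines of $P$ that have the same outer normals as the sides of $T$.
  So if the triangle bounded by these lines is a translate of $\lambda T$, then
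  $T \cdot P = \lambda\, (T \cdot T)$.
\end{itemize}
Since $P \cdot P = 2\Area(P)$, we have $\Sigma \cdot \Sigma = 1$ and
$\Upsilon \cdot \Upsilon = 3$.

\begin{lemma}[Fejes T\'oth--Makai, 1974] \label{area}
One has $\Delta \cdot \Delta \geq \frac{3}{4} \lw(\Delta)^2$.
\end{lemma}

\noindent \textsc{Proof.} Let $w = \lw(\Delta)$ and
$B = \{ (p-p')/w \mid p,p' \in \Delta \}$. Every non-zero integral linear form
takes the value $1$ on $B$, and we may choose coordinates in which $|y| \leq 1$
on $B$. Using the forms $y$, $x$ and $x-y$, we find in $B$ three points
\[ (a,1), \qquad (1,b), \qquad (1-c,-c), \qquad \text{with } b,c \leq 1, \]
where a preliminary shear ensures that $0 \leq a \leq 1$. Up to sign, their
pairwise determinants are
\[ 1 - ab, \qquad 1 - (1-a)c, \qquad 1 - (1-b)(1-c). \]
One of these is at least $3/4$. This is clear if $b$ or $c$ is negative.
Otherwise the three subtracted terms are non-negative, with product
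$a(1-a)\,b(1-b)\,c(1-c) \leq 1/64$. So $\Delta$ contains segments $I,J$ with
$I \cdot J \geq \frac34 w^2$, and $\Delta \cdot \Delta \geq I \cdot J$.
\hfill $\blacksquare$

\begin{lemma}[Soprunov--Soprunova, 2009] \label{twotriangles}
A two-dimensional lattice polygon $Q$ that contains no Minkowski sum of two
lattice segments is equivalent to $\Sigma$ or to $\Upsilon$.
\end{lemma}

\noindent \textsc{Proof.} No three lattice points of $Q$ are collinear. Hence no
two are congruent modulo $2$, and there are at most four. By Pick's theorem, a
lattice triangle whose only lattice points are its vertices has area $1/2$. So
if $Q$ has three lattice points, then $Q \cong \Sigma$. If it has four and all
are vertices, then any three span a triangle of area $1/2$, so that $Q$ is a
parallelogram, which is excluded. Otherwise $Q$ is a triangle, cut by an
interior lattice point into three triangles of area $1/2$. With this point as
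the origin, two vertices form a basis of $\mathbb{Z}^2$ and the third is minus
their sum. Thus $Q \cong \Upsilon$. \hfill $\blacksquare$

\section{From a pencil to a polygon} \label{secpencil}

Let $X$ be a smooth projective toric surface whose fan refines the normal fan of
$\Delta$, and let $C \subset X$ be the closure of $U(f)$. We use the following
standard facts, for which see \cite{Fulton}, or the summary in
\cite[Sections~3 and~4]{CC17}.
\begin{itemize}
  \item We have $\chi(\OO_X) = 1$, and the boundary $X \setminus \mathbb{T}^2$ is
  an anticanonical divisor.
  \item A nef divisor $D$ has a lattice polygon $P_D$, defined up to lattice
  translation, whose lattice points give a monomial basis of $H^0(\OO_X(D))$. It
  is a point only if $D \sim 0$, and $P_{2D} = 2P_D$.
  \item If $D$ and $D'$ are nef, then $D \cdot D' = P_D \cdot P_{D'}$. If moreover
  $D'-D$ is linearly equivalent to an effective divisor, then $P_{D'}$ contains a
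  lattice translate of $P_D$ (multiply by a monomial section of $D'-D$).
  \item The curve $C$ is nef, with $P_C = \Delta$. It is smooth if $f$ is
  non-degenerate.
\end{itemize}
For the facts on rank two bundles used below, see \cite[Chapter~2]{Friedman}.

\begin{proposition} \label{pencil}
Suppose that $C$ is smooth and admits a map to $\mathbb{P}^1$ of degree
$k \geq 1$, with $\Delta \cdot \Delta \geq 4k-1$. Then there is a lattice
polygon $Q$ of positive dimension such that $\Delta$ contains a lattice
translate of $2Q$, and
\[ Q \cdot \Delta - Q \cdot Q \leq k. \]
\end{proposition}

\noindent \textsc{Proof.} The map is given by a line bundle $A$ of degree $k$ on
$C$ and two linearly independent sections that generate it. Define $F$ by
\[ 0 \rightarrow F \rightarrow \OO_X^2 \rightarrow A \rightarrow 0. \]
Then $H^0(F) = 0$. Locally the inclusion of $F$ is
$\OO_X(-C) \oplus \OO_X \subset \OO_X^2$, so $F$ is a vector bundle of rank two.
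The Chern character of $A$ on $X$ is $C + (k - C^2/2)$, which gives
$c_1(F) = -C$ and $c_2(F) = k$. By Serre duality and Riemann-Roch,
\begin{align*}
  \dim \Hom(F,F) + \dim \Hom(F,F \otimes K_X)
   &\geq \chi(F^\vee \otimes F) \\
   &= 4\chi(\OO_X) + c_1(F)^2 - 4c_2(F) \\
   &= 4 + C^2 - 4k \ \geq \ 3.
\end{align*}

It follows that $F$ has a non-zero endomorphism $\theta$ whose trace and
determinant vanish. Indeed, these are constant functions on $X$. If there is a
non-zero map $F \rightarrow F \otimes K_X$, multiply it by an equation of the
boundary. The resulting endomorphism vanishes along the boundary, and so has
trace and determinant zero. If there is no such map, then
$\dim \Hom(F,F) \geq 3$, and two homogeneous equations on this space have a
non-zero common solution. In both cases $\theta^2 = 0$ by Cayley-Hamilton.

The kernel of $\theta$ is reflexive of rank one, hence a line bundle
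$\OO_X(-D)$. The image is torsion-free of rank one. So there is an exact
sequence
\[ 0 \rightarrow \OO_X(-D) \rightarrow F \rightarrow
   \mathcal{I}_Z \otimes \OO_X(D-C) \rightarrow 0 \]
with $Z \subset X$ a finite subscheme, and taking $c_2$ yields
\begin{equation} \label{c2}
  k = D \cdot (C-D) + \operatorname{length} Z \geq D \cdot C - D^2.
\end{equation}
Since $\theta^2=0$, the image is contained in the kernel. The inclusion extends
across $Z$ to a non-zero map $\OO_X(D-C) \rightarrow \OO_X(-D)$, so that $C-2D$
is linearly equivalent to an effective divisor.

Finally, the composition $\OO_X(-D) \rightarrow F \rightarrow \OO_X^2$ consists
of two sections of $\OO_X(D)$, whose common zeros lie in $Z \cup C$. They do not
both vanish along $C$, or else $-C = (C-2D) + 2(D-C)$ would be linearly
equivalent to an effective divisor. Hence they have finitely many common zeros,
and $D$ is nef. Moreover $D \not\sim 0$, because $H^0(F)=0$. The polygon
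$Q = P_D$ is therefore not a point, $\Delta$ contains a lattice translate of
$2Q$, and (\ref{c2}) is the required inequality. \hfill $\blacksquare$

\section{The lower bound} \label{seclower}

\noindent \textsc{Proof of Theorem~\ref{sharp}.} Write $w = \lw(\Delta)$, and
suppose that $C$ has a map to $\mathbb{P}^1$ of degree $k$ with
$1 \leq k \leq w-1$. In view of Theorem~\ref{upper}, it suffices to show that
$k = w-1$ and that $\Delta$ is equivalent to $w\Sigma$ or $2\Upsilon$.

The quadratic $3w^2 - 16w + 24$ has negative discriminant, so Lemma~\ref{area}
gives
\[ \Delta \cdot \Delta \geq \tfrac34 w^2 > 4w-6 \geq 4k-2. \]
As $\Delta \cdot \Delta$ is an integer, Proposition~\ref{pencil} applies. Let $Q$
be the resulting polygon. It is not a segment, since then $Q \cdot Q = 0$ and
$k \geq Q \cdot \Delta \geq w$. Because $\Delta$ contains a translate of $2Q$, we
have $Q \cdot \Delta \geq 2\,(Q \cdot Q)$, whence
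\[ Q \cdot \Delta \leq 2\,(Q \cdot \Delta - Q \cdot Q) \leq 2k < 2w. \]
On the other hand, $(I+J) \cdot \Delta \geq 2w$ for any two lattice segments $I$
and $J$. So $Q$ contains no such sum, and by Lemma~\ref{twotriangles} we may
assume that $Q = \Sigma$ or $Q = \Upsilon$.

Circumscribe a translate of $\lambda Q$ about $\Delta$, where $\lambda \geq 2$ is
a real number. Then $Q \cdot \Delta = \lambda\,(Q \cdot Q)$ and
$w \leq \lambda \lw(Q)$, so that
\begin{equation} \label{chain}
  (\lambda - 1)(Q \cdot Q) \ \leq \ k \ \leq \ w-1 \ \leq \ \lambda \lw(Q) - 1.
\end{equation}
\begin{itemize}
  \item If $Q = \Sigma$, both ends of (\ref{chain}) equal $\lambda - 1$. Hence
  $k = w-1$ and $\lambda = w$. The circumscribed triangle is a lattice translate
  of $w\Sigma$, and it equals $\Delta$ by Lemma~\ref{simplex}.
  \item If $Q = \Upsilon$, the ends of (\ref{chain}) are $3\lambda-3$ and
  $2\lambda-1$. Hence $\lambda = 2$ and $k = w-1 = 3$. Now $\Delta$ contains a
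  lattice translate of $2\Upsilon$ and lies in another translate of it, so
  $\Delta \cong 2\Upsilon$. \hfill $\blacksquare$
\end{itemize}

\noindent \emph{Remark.} Non-degeneracy was used only to know that $C$ is
smooth, so Theorem~\ref{sharp} holds under that weaker hypothesis. In this form,
the proof of the lower bound works unchanged over an algebraically closed field
of any characteristic.

\begin{thebibliography}{99}

\bibitem{CC12} W.\ Castryck and F.\ Cools, \emph{Newton polygons and curve
gonalities}, J.\ Algebraic Combin.\ 35 (2012), 345--366; arXiv:1106.3762, with
erratum.

\bibitem{CC17} W.\ Castryck and F.\ Cools, \emph{Linear pencils encoded in the
Newton polygon}, Int.\ Math.\ Res.\ Not.\ (2017), 2998--3049.

\bibitem{DM} R.\ Donagi and D.\ Morrison, \emph{Linear systems on K3-sections},
J.\ Differential Geom.\ 29 (1989), 49--64.

\bibitem{FTM} L.\ Fejes T\'oth and E.\ Makai Jr., \emph{On the thinnest
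non-separable lattice of convex plates}, Studia Sci.\ Math.\ Hungar.\ 9 (1974),
191--193.

\bibitem{Friedman} R.\ Friedman, \emph{Algebraic Surfaces and Holomorphic Vector
Bundles}, Universitext, Springer, 1998.

\bibitem{Fulton} W.\ Fulton, \emph{Introduction to Toric Varieties}, Annals of
Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{GK} S.\ Geiger and A.\ Kretschmer, \emph{On the Brill--Noether theory of
sheaves on regular surfaces}, arXiv:2609.06824 (2026).

\bibitem{Kawaguchi} R.\ Kawaguchi, \emph{The gonality and the Clifford index of
curves on a toric surface}, J.\ Algebra 449 (2016), 660--686.

\bibitem{Knutsen} A.\ L.\ Knutsen, \emph{Exceptional curves on Del Pezzo
surfaces}, Math.\ Nachr.\ 256 (2003), 58--81.

\bibitem{Lazarsfeld} R.\ Lazarsfeld, \emph{Brill-Noether-Petri without
degenerations}, J.\ Differential Geom.\ 23 (1986), 299--307.

\bibitem{LC} M.\ Lelli-Chiesa, \emph{Green's conjecture for curves on rational
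surfaces with an anticanonical pencil}, Math.\ Z.\ 275 (2013), 899--910.

\bibitem{LS} N.\ Lubbes and J.\ Schicho, \emph{Lattice polygons and families of
curves on rational surfaces}, J.\ Algebraic Combin.\ 34 (2011), 213--236.

\bibitem{Reider} I.\ Reider, \emph{Vector bundles of rank 2 and linear systems on
algebraic surfaces}, Ann.\ of Math.\ 127 (1988), 309--316.

\bibitem{Schneider} R.\ Schneider, \emph{Convex Bodies: The Brunn-Minkowski
Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Serrano} F.\ Serrano, \emph{Extension of morphisms defined on a
divisor}, Math.\ Ann.\ 277 (1987), 395--413.

\bibitem{SS} I.\ Soprunov and J.\ Soprunova, \emph{Toric surface codes and
Minkowski length of polygons}, SIAM J.\ Discrete Math.\ 23 (2009), 384--400.

\end{thebibliography}

\end{document}
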